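\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\conv}{{\rm conv}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dBM}{{\rm d_{BM}}}

\begin{document}

\title{\bf Quantitative stability of the volume product\\ at Hanner polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
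Hanner polytopes minimize the volume product among symmetric convex bodies in $\R^n$. We prove that if a symmetric convex body is at Banach--Mazur distance $1+\de$ from the nearest Hanner polytope, then its volume product exceeds the minimum by a factor of at least $1+C^{-n}\de$, where $C$ is an absolute constant. This is optimal up to the value of $C$. In a neighborhood of the Hanner polytopes whose radius is polynomial in $1/n$, we show that the best coefficient of $\de$ lies between $2^{-n}/(4n)$ and $2^{1-n}$.
\end{abstract}

\section{Introduction and Notation}

Let $K\subset\R^n$ be a \emph{symmetric convex body}, that is, a compact convex set with nonempty interior and $K=-K$. Its \emph{polar} is $K^\circ=\{\xi:\ip x\xi\le1\text{ for all }x\in K\}$, and its \emph{volume product} is $\PP(K)=|K||K^\circ|$. This quantity does not change under polarity or invertible linear maps. For $K\subset\R^n$ and $L\subset\R^k$, the sums $K\oplus_1L=\conv(K\cup L)$ and $K\oplus_\infty L=K\times L$ satisfy
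\begin{equation}\label{eq:sum}
\PP(K\oplus_1L)=\PP(K\oplus_\infty L)=\binom{n+k}{n}^{-1}\PP(K)\PP(L).
\end{equation}
The bodies built from symmetric intervals by these two operations, and their linear images, are the \emph{Hanner polytopes}. By \eqref{eq:sum} they all have the volume product of the cube $B_\infty^n$.

Mahler conjectured that
\begin{equation}\label{eq:mahler}
\PP(K)\ge\PP(B_\infty^n)=4^n/n!,
\end{equation}
and proved this in the plane \cite{Ma}. The inequality was established for unconditional bodies in \cite{SR,Me,Re}, up to a factor $c^n$ by Bourgain and Milman \cite{BM}, and in dimension three by Iriyeh and Shibata \cite{IS}. A recent preprint of OpenAI \cite{OA} proves \eqref{eq:mahler} in all dimensions and shows that equality holds only for Hanner polytopes.

The stability problem asks how the two quantities
$$\De(K)=\frac{\PP(K)}{\PP(B_\infty^n)}-1,\qquad \de(K)=\min\big\{\dBM(K,H)-1: H\subset\R^n\text{ a Hanner polytope}\big\}$$
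are related, where $\dBM(K,L)=\inf\{t: L\subset TK\subset tL,\ T\in{\rm GL}(n)\}$. Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ} showed that the cube is a strict local minimizer. Kim \cite{Ki} proved that $\De(K)\ge c(n)\de(K)$ whenever $\de(K)$ is sufficiently small. Global versions were obtained in the plane \cite{BMMR}, for unconditional bodies \cite{KZ}, and in dimension three \cite{FH}. By compactness, \cite{Ki} and \cite{OA} together give $\De(K)\ge c(n)\de(K)$ for every $K$. That argument gives no information on $c(n)$, and we know of no earlier estimate for it. We prove the following.

\begin{maintheorem}
There are absolute constants $C,c>0$ such that the following holds for every $n\ge2$ and every symmetric convex body $K\subset\R^n$, with $\de=\de(K)$.
\begin{enumerate}
\item[\rm(i)] $\PP(K)\ge(1+C^{-n}\de)\,\PP(B_\infty^n)$.
\item[\rm(ii)] If $\de\le cn^{-15}$, or if $\De(K)\le C^{-n}$, then
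$$\PP(K)\ge\Big(1+\frac{\de}{4n\,2^n}\Big)\PP(B_\infty^n).$$
\end{enumerate}
In neither statement can the coefficient of $\de$ be replaced by a number larger than $2^{1-n}$.
\end{maintheorem}

Thus the global stability constant is exponential in $n$, and the local one is determined up to a factor $8n$. It is natural to expect that $\De(K)\ge c\,2^{-n}\de(K)$ for all $K$. We do not prove this: the constant $C$ in (i) is much larger than $2$, and we have not removed the factor $n$ in (ii).

The equality case in \cite{OA} is obtained by letting a point tend to an apex of $K\oplus_1[-1,1]$. We take a different route, in which every loss is at most exponential in $n$. From \cite{OA} we use \eqref{eq:mahler}, Lemma \ref{lem:OA} below, and the construction of simplices that goes with it. As in \cite{OA}, the last step of the classification is the theorem of Hansen and Lima \cite{HL}. The local estimate does not depend on \cite{OA}. Like the proofs in \cite{NPRZ,Ki}, it is based on the subdivision of a Hanner polytope by flags.

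In Section \ref{sec:measures} we estimate two functionals of measures on $K$ and $K^\circ$. Section \ref{sec:signs} gives two criteria, one for a matrix of signs to come from a Hanner polytope and one for a body to be close to that polytope. They are applied in Section \ref{sec:global} to bound $\de(K)$ by a power of $\De(K)$. Section \ref{sec:local} contains the local estimate, the example showing sharpness, and the proof of Main theorem.

\medskip
\noindent{\bf Notation.}\quad Let $K\subset\R^n$ be a symmetric convex body.
\begin{enumerate}
\item $\|\cdot\|_K$ is the norm with unit ball $K$, and $h_K=\|\cdot\|_{K^\circ}$.
\item $b_K(x)\in K^\circ$ is the gradient of $\|\cdot\|_K$, defined for almost every $x$.
\item $\mu_K$ is the law of $b_K(x)$ for $x$ uniform in $K$. The \emph{cone measure} is the law of $x/\|x\|_K$.
\item $x\otimes y$ is the linear map $u\mapsto\ip uy x$.
\end{enumerate}
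The letters $C,c$ denote positive absolute constants whose values may vary. If $x$ is distributed by the cone measure, the divergence theorem gives
\begin{equation}\label{eq:norming}
n\,\E[x\otimes b_K(x)]=\Id,\qquad\text{and hence}\qquad \|u\|_K\le n\int|\ip ub|\,d\mu_K(b).
\end{equation}
Minkowski's first inequality takes the form $(|L|/|K|)^{1/n}\le\int h_L\,d\mu_K$. By John's theorem, $\de(K)\le n$.

\section{Representing measures on a general body}\label{sec:measures}

\begin{definition}
For $x\in K$ and $\xi\in K^\circ$, let
$$A_K(x,\xi)=\min_m\int\big(1-\ip xb^2\big)\,dm(b),\qquad G_K(x,\xi)=\max_m\iint|\ip x{b-b'}|\,dm(b)\,dm(b').$$
In both cases $m$ is a nonnegative measure on $K^\circ$ with $\int b\,dm=\xi$. It has total mass at most $1$ in the first case and exactly $1$ in the second.
\end{definition}

Both functions are semicontinuous, with $0\le A_K\le1$ and $0\le G_K\le2$. If $K^\circ$ is a polytope, Jensen's inequality shows that the extremal measures can be taken on its vertices.

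\begin{theorem}\label{thm:means}
Let $\De=\De(K)\le1$, and let $(x,\xi)$ be uniform in $K\times K^\circ$. Then
$$\E A_K\le\frac{2n}{3(n+1)}+2\sqrt\De\qquad\text{and}\qquad \E G_K\ge\frac{2n}{3(n+1)}-C\De^{1/6}.$$
\end{theorem}

The analytic input is the lemma on boundary feasibility from \cite[Section 5]{OA}.

\begin{lemma}[\cite{OA}]\label{lem:OA}
Let $b_1,\dots,b_M$ be nonzero vectors spanning $\R^n$. Let $F$ be a conformal map of the unit disk onto a bounded domain $\Omega$, continuous on the closed disk, with $F(0)=0$. For each basis $(b_i)_{i\in I}$, choose independent uniform angles $\te_i$ and solve $\ip z{b_i}=F(e^{i\te_i})$, $i\in I$, for $z\in\mathbb C^n$. Let $P_I$ be the probability that $\ip z{b_j}\in\overline\Omega$ for all $j$. Then $\sum_IP_I\ge1$.
\end{lemma}

In \cite{OA} this is applied to a domain on whose boundary one coordinate is uniformly distributed. We perturb that distribution, using a construction of Gross \cite{Gr}.

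\begin{lemma}\label{lem:domain}
Let $0<\eps\le\frac12$ and $w(t)=1+\eps(t^2-\frac13)$. There is a map $F$ as in Lemma \ref{lem:OA} with $\Omega=\{t+is:|t|<1,\ |s|<\la(t)\}$, where $\la$ is even, positive and real analytic on $(-1,1)$. For uniform $\te$, the point $F(e^{i\te})$ has the law of $T\pm i\la(T)$, where $T$ has density $w/2$ on $[-1,1]$ and the sign is fair and independent.
\end{lemma}

\begin{proof}
Define $q$ on $[0,\pi]$ by $\frac12\int_{q(\te)}^1w=\te/\pi$. It is real analytic, $q'<0$, and $q(\pi-\te)=-q(\te)$. Extend it to an even $2\pi$-periodic Lipschitz function. Let $F$ be holomorphic in the disk with ${\rm Re}\,F(e^{i\te})=q(\te)$ and $F(0)=0$. Then $F$ is odd, continuous on the closed disk, and analytic across the open upper and lower half circles. Writing $q+1$ as a mixture of the indicators of the arcs $|\te|<\varphi$, we get
$${\rm Im}\,F(e^{i\te})=\frac1\pi\int_0^\pi|q'(\varphi)|\log\left|\frac{\sin((\te+\varphi)/2)}{\sin((\te-\varphi)/2)}\right|d\varphi.$$
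This is odd in $\te$ and positive on $(0,\pi)$. So the circle is mapped injectively onto the union of two graphs $s=\pm\la(t)$, and by the argument principle $F$ is conformal onto the region between them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:means}]
{\bf The bound for $A_K$.} Fix $0<\eps\le1/(n+1)$, and take $w,\la,\Omega$ from Lemma \ref{lem:domain}. Suppose first that $K^\circ=\conv\{\pm b_1,\dots,\pm b_M\}$. For $x$ in the interior of $K$, put
$$L_x=\{y:|\ip y{b_j}|\le\la(\ip x{b_j})\text{ for all }j\}.$$
A basis $I$ with signs $\sigma\in\{\pm1\}^I$ is called \emph{feasible at $x$} if the solution $y$ of $\ip y{b_i}=\sigma_i\la(\ip x{b_i})$, $i\in I$, lies in $L_x$. Let $S_{I,\sigma}=\conv(\{0\}\cup\{\sigma_ib_i:i\in I\})\subset K^\circ$. The substitution $t_i=\ip x{b_i}$ has Jacobian $n!\,|S_{I,\sigma}|$, so Lemma \ref{lem:OA} becomes
\begin{equation}\label{eq:weighted}
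1\le\frac{n!}{4^n}\int_K\ \sum_{(I,\sigma)\text{ feasible at }x}|S_{I,\sigma}|\prod_{i\in I}w(\ip x{b_i})\,dx .
\end{equation}

If $(I,\sigma)$ is feasible and $\xi$ is interior to $S_{I,\sigma}$, then the corresponding $y$ is the unique maximizer of $\ip\cdot\xi$ on $L_x$. Hence two feasible simplices can overlap only if $\ip{x+iy}{b_j}\in\partial\Omega$ for some $j\notin I$. Since $\la$ is analytic, each line through $0$ meets $\partial\Omega$ in a countable set. By Fubini's theorem, after multiplying the $b_j$ by suitable factors slightly less than $1$, the feasible simplices have disjoint interiors for almost every $x$. We assume that this has been done.

Give $K\times K^\circ$ the measure $\frac{n!}{4^n}dx\,d\xi$, of total mass $1+\De$. Let $U$ be the set of pairs $(x,\xi)$ such that $\xi$ lies in a simplex feasible at $x$, and let $Z$ be its mass. On $U$ put $f=\sum_{i\in I}(\ip x{b_i}^2-\frac13)$. The product in \eqref{eq:weighted} is at most $e^{\eps f}\le1+\eps f+\eps^2n^2$, so
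$$1\le Z+\eps\int_Uf+\eps^2n^2Z.$$
If $\xi=\sum a_i\sigma_ib_i\in S_{I,\sigma}$, then $A_K(x,\xi)\le\sum a_i(1-\ip x{b_i}^2)$, and each $a_i$ has average $1/(n+1)$ over the simplex. Using $A_K\le1$ outside $U$, we obtain
$$(1+\De)\,\E A_K\le\frac{2nZ}{3(n+1)}+\frac{Z-1}{\eps(n+1)}+\eps nZ+(1+\De-Z).$$
The right side increases with $Z$, and $Z\le1+\De$. Therefore
\begin{equation}\label{eq:Aeps}
\E A_K\le\frac{2n}{3(n+1)}+\eps n+\frac{\De}{\eps(n+1)}.
\end{equation}
A general $K$ is a limit of polytopes $K_1\supset K$ of the above kind, and $A_K\le A_{K_1}$ on $K\times K_1^\circ$. So \eqref{eq:Aeps} holds for every $K$. Take $\eps=\sqrt\De/(n+1)$, or let $\eps\to0$ if $\De=0$.

\medskip
{\bf The bound for $G_K$.} Let $k\ge n$, $N=n+k$, and $\tilde K=K\oplus_1B_\infty^k$. Then $\tilde K^\circ=K^\circ\times B_1^k$, and $\De(\tilde K)=\De$ by \eqref{eq:sum}. Uniform points of $\tilde K$ and $\tilde K^\circ$ can be written as
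$$\tilde x=(\rho x,(1-\rho)u),\qquad\tilde\xi=(\xi,r).$$
Here $x,\xi,r$ are uniform in $K,K^\circ,B_1^k$, the point $u$ is uniform on $\partial B_\infty^k$, $\rho$ has law ${\rm Beta}(n+1,k)$, and all five are independent.

Take an extremal measure for $A_{\tilde K}(\tilde x,\tilde\xi)$, and complete it to a probability measure $m$ by adding equal masses at $\pm b_{\tilde K}(\tilde x)$. This raises the cost by at most $(1-\|\tilde\xi\|_{\tilde K^\circ})(1-\|\tilde x\|_{\tilde K}^2)$, whose mean is at most $2/N^2$. For $(b,b'')\in\tilde K^\circ$ write $p=\ip xb$ and $s=\ip u{b''}$. Then
\begin{equation}\label{eq:lift}
1-\E A_{\tilde K}\le\frac2{N^2}+\E\Big[\rho^2+2\rho(1-\rho)\int ps\,dm+(1-\rho)^2\int s^2\,dm\Big].
\end{equation}
Let $\nu$ be the probability measure with mass $|r_i|$ at $u_i\,{\rm sign}(r_i)$ for each $i$, and mass $(1-\|r\|_1)/2$ at each of $\pm1$. Expanding $b''$ in the vertices $\pm e_i$ shows that $\int g(s)\,dm\le\int g\,d\nu$ for every convex $g$. In particular,
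$$\E\Big[(1-\rho)^2\int s^2\,dm\Big]\le\frac{k(k+1)}{(N+1)(N+2)}\cdot\frac{k+5}{3(k+1)}\le\frac13-\frac{2(n-1)}{3(N+1)}+\frac{Cn^2}{k^2}.$$
Let $p^*$ and $\nu^*$ be the quantile functions of $p$ and $\nu$. By rearrangement and the same convex domination,
$$\int ps\,dm\le\int_0^1p^*\nu^*\,dt\le\int_0^1p^*(t)(2t-1)\,dt+W\le\tfrac12G_K(x,\xi)+W,$$
where $W=\int_0^1|\nu^*(t)-(2t-1)|\,dt=\int_{-1}^1\big|\nu([-1,t])-\frac{1+t}2\big|\,dt$. The weights $|r_i|$ and $1-\|r\|_1$ have mean $1/(k+1)$ and second moment at most $2/k^2$. Among the points $u_i\,{\rm sign}(r_i)$, all but one are independent and uniform on $[-1,1]$, independently of the weights. A variance estimate thus gives $\E W\le Ck^{-1/2}$.

Finally, $\E\rho=\frac{n+1}{N+1}$ and $\E\rho^2\le Cn^2/k^2$. By the first part, the left side of \eqref{eq:lift} is at least $\frac13+\frac2{3(N+1)}-2\sqrt\De$. Combining these estimates,
$$\E G_K\ge\frac{2n}{3(n+1)}-C\Big(k^{-1/2}+\frac nk+\frac kn\sqrt\De\Big).$$
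Take $k=\lceil n\De^{-1/3}\rceil$, or let $k\to\infty$ if $\De=0$.
\end{proof}

The two functionals are linked by the next identity. It is a continuous form of the Gale--Ryser inequality between the row sums and the column sums of a matrix \cite{Ry}.

\begin{lemma}\label{lem:gap}
Let $m$ be a finite nonnegative measure on $K^\circ$ with $\int b\,dm=\xi$, and let $m'$ be a probability measure on $K$ with barycenter $x$. For $v,v'\in K$ put $D(v,v')=\int(1-\ip vb)(1+\ip{v'}b)\,dm(b)\ge0$. Then
$$\int(1-\ip xb^2)\,dm-\iint|\ip{v-v'}\xi|\,dm'dm'=\iint\min\{D(v,v'),D(v',v)\}\,dm'dm'.$$
\end{lemma}

\begin{proof}
We have $D(v,v')=\int(1-\ip vb\ip{v'}b)\,dm-\ip{v-v'}\xi$. Take the minimum over the two orders and integrate.
\end{proof}

\begin{proposition}\label{prop:normals}
For every symmetric convex body $K\subset\R^n$,
$$\iint\big(1-|\ip vb|\big)\,d\mu_{K^\circ}(v)\,d\mu_K(b)\le Cn\,\De(K)^{1/72}.$$
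\end{proposition}

\begin{proof}
We may assume that $\De=\De(K)\le2^{-72}$. By Lemma \ref{lem:gap} and Theorem \ref{thm:means}, the function $\gamma(x,\xi)=A_K(x,\xi)-G_{K^\circ}(\xi,x)$ is nonnegative and $\E\gamma\le C\De^{1/6}$.

Fix $0<h\le\frac12$. For $x,u\in K$ and $\bar x=x/\|x\|_K$, let
$$\omega(x,u)=h^{-1}\big(\|\bar x+hu\|_K+\|\bar x-hu\|_K-2\big).$$
If $b\in K^\circ$ and $\ip xb\ge1-\sigma$, then
\begin{equation}\label{eq:near}
|\ip u{b-b_K(x)}|\le\omega(x,u)+\sigma/h.
\end{equation}
For $\sigma\le1$ this follows by testing $\bar x\pm hu$ against $b$ and $\bar x\mp hu$ against $b_K(x)$, and for $\sigma>1$ it is trivial.

By convexity and homogeneity, $h\,\omega(x,u)\le\|x+hu\|_K+\|x-hu\|_K-2\|x\|_K$. Along a line $x_0+tu$, the integral of this second difference in $t$ is at most $2h^2$. Also $|K|\ge\frac2n|u|\,|K|u^\perp|$, where $K|u^\perp$ is the orthogonal projection. So the mean of $\omega(\cdot,u)$ over $K$ is at most $nh$. Let $\omega^\circ$ be the corresponding function for $K^\circ$.

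Suppose that $\|x\|_K,\|\xi\|_{K^\circ}\ge1-h^3$. Put $b_0=b_K(x)$ and $v_0=b_{K^\circ}(\xi)$, and let $m,m'$ be extremal for $A_K(x,\xi)$ and $G_{K^\circ}(\xi,x)$. Split $m'$ into the part of mass $h^2$ on which $\ip\cdot\xi$ is largest, and the rest. The barycenters $v_+,v_-$ of the two parts satisfy $x=h^2v_++(1-h^2)v_-$, whence $\ip{v_+}{b_0}\ge1-h$. Since $D$ is affine in each variable, Lemma \ref{lem:gap} gives $D(v_+,v_-)\le\gamma/h^2$. Let $\kappa=\int(1-\ip{v_+}b)\,dm$, and note that $m$ has total mass between $\|\xi\|_{K^\circ}$ and $1$.

If $\kappa\le h^2$, then $\ip{v_+}\xi\ge1-2h^2$. Applying \eqref{eq:near} to $K^\circ$, we get $1-\ip{v_0}{b_0}\le3h+\omega^\circ(\xi,b_0)$.

If $\kappa>h^2$, the point $b_*=\kappa^{-1}\int(1-\ip{v_+}b)\,b\,dm$ lies in $K^\circ$ and satisfies
$$1+\ip x{b_*}\le2h^2+\gamma/h^4,\qquad 1-\ip{v_0}{b_*}\le\frac2\kappa\int(1-\ip{v_0}b)\,dm\le2h.$$
Applying \eqref{eq:near} to $-b_*$, we get $1+\ip{v_0}{b_0}\le4h+\omega(x,v_0)+\gamma/h^5$.

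The condition on the norms of $x$ and $\xi$ has probability at least $h^6$ and is independent of their directions. Averaging under this condition bounds the required integral by $4h+2nh+h^{-11}\E\gamma$. Take $h=\De^{1/72}$, or let $h\to0$ if $\De=0$.
\end{proof}

\begin{remark}[{\it Plan for the proof of Main theorem}]
When $\De(K)$ is exponentially small, Proposition \ref{prop:normals} produces finite sets $V\subset K$ and $B\subset K^\circ$ with $\ip vb$ close to $\pm1$. By Lemma \ref{lem:gap}, the signs form a staircase on the main atoms of typical extremal measures. A staircase can be rounded exactly from information of constant precision, and constant precision costs only a factor $C^n$ in measure. This shows that the matrix of signs comes from a Hanner polytope. The linear estimate is then supplied by a local argument.
\end{remark}

\section{Sign patterns of Hanner polytopes}\label{sec:signs}

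We use the following theorem of Hansen and Lima \cite[Theorem 3.6 and Corollary 7.4]{HL}. \emph{Suppose that for all $x,y$ in a finite-dimensional real normed space there is $z$ with}
\begin{equation}\label{eq:median}
\|x\|=\|z\|+\|x-z\|,\quad\|y\|=\|z\|+\|y-z\|,\quad\|x-y\|=\|x-z\|+\|y-z\|.
\end{equation}
\emph{Then the unit ball is a Hanner polytope.}

\begin{proposition}\label{prop:signs}
Let $V,B\subset\R^N$ be finite symmetric spanning sets with $\ip vb=\pm1$ for all $v\in V$, $b\in B$. Assume the following.
\begin{enumerate}
\item[\bf(a)] If $b_1,b_2,b_3\in B$ and $b_1+b_2-b_3$ takes only the values $\pm1$ on $V$, then it belongs to $B$.
\item[\bf(b)] Let $w\ne0$ be the midpoint of two elements of $V$, and $w'\ne0$ the midpoint of two elements of $B$. Then there are $v^\pm\in V$ and $b^\pm\in B$ with $v^++v^-=2w$ and $b^++b^-=2w'$ such that the four numbers $\ip{v^\pm}{w'}$, $\ip w{b^\pm}$ are not all zero.
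\end{enumerate}
Then $H=\conv V$ is a Hanner polytope and $H^\circ=\conv B$.
\end{proposition}

\begin{proof}
For $S\subset V$ let $S^*=\{b\in B:\ip vb=1\text{ for all }v\in S\}$, and define $S^*\subset V$ for $S\subset B$ in the same way. Put $\cl\,S=S^{**}$. Call $S$ a \emph{face} if $S=\cl\,S$ and both $S$ and $S^*$ are nonempty.

\medskip
{\bf Step 1.} \emph{For faces $\Phi\subset V$ and $\Psi\subset B$, either some $v\in\Phi$ equals $1$ on all of $\Psi$, or some $b\in\Psi$ equals $-1$ on all of $\Phi$.}

Take a counterexample with $\#\Phi+\#\Psi$ minimal. Choose $v_1\in\Phi$ that equals $1$ somewhere on $\Psi$. Then $\Psi'=\{b\in\Psi:\ip{v_1}b=-1\}$ is a face strictly contained in $\Psi$. By minimality, some $v_2\in\Phi$ equals $1$ on $\Psi'$. Hence $w=(v_1+v_2)/2$ is nonnegative on $\Psi$. In the same way there are $b_1,b_2\in\Psi$ such that $w'=(b_1+b_2)/2$ is nonpositive on $\Phi$. It follows that $\ip w{w'}=0$. Both midpoints are nonzero, since $\Phi^*$ and $\Psi^*$ are nonempty.

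The points given by (b) satisfy $v^\pm\in\cl\{v_1,v_2\}\subset\Phi$ and $b^\pm\in\Psi$. So the numbers $\ip w{b^\pm}$ are nonnegative with sum zero, and the numbers $\ip{v^\pm}{w'}$ are nonpositive with sum zero. This contradicts (b).

\medskip
{\bf Step 2.} \emph{If $\{b_1,\dots,b_m\}^*\neq\varnothing$ and $a\in\cl\{b_1,\dots,b_m\}$, then $b_1+\dots+b_m-a$ is a sum of $m-1$ elements of $B$.}

This is clear if $a=b_m$, which covers the case $m=1$. Otherwise $\Phi=\{b_m,-a\}^*$ and $\Psi=\cl\{b_1,\dots,b_{m-1}\}$ are faces. No $v\in\Phi$ equals $1$ on $\Psi$, because it would then equal $1$ at $a$. By Step 1, some $b\in\Psi$ equals $-1$ on $\Phi$. Then $b+b_m-a$ never takes the values $\pm3$ on $V$, so it lies in $B$ by (a). By induction, $b_1+\dots+b_{m-1}-b$ is a sum of $m-2$ elements of $B$. Adding the two expressions proves the claim.

\medskip
{\bf Step 3.} Let $z=b_1+\dots+b_m$ be a shortest expression of $z$ as a sum of elements of $B$. We claim that $\{b_1,\dots,b_m\}^*\neq\varnothing$. By induction this holds for $b_1,\dots,b_{m-1}$. If it failed for $b_1,\dots,b_m$, then $-b_m\in\cl\{b_1,\dots,b_{m-1}\}$, and Step 2 would shorten the expression. Hence $\|z\|_{H^\circ}=m\ge\|z\|_{\conv B}$. Rational multiples of such $z$ are dense, and $\conv B\subset H^\circ$. So $H^\circ=\conv B$.

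The nonempty proper faces of the polytope $H$ are therefore the convex hulls of the faces in $V$. If $\Phi_1,\Phi_2\subset V$ are disjoint faces, Step 1 applied to $\Phi_2$ and $\Phi_1^*$ gives $b\in B$ equal to $1$ on $\Phi_1$ and to $-1$ on $\Phi_2$. This is Hanner's separation condition \cite{Ha}, and it implies \eqref{eq:median} for $\|\cdot\|_H$ as follows.

Choose $z$ of largest norm satisfying the first two equalities in \eqref{eq:median}. If $x-z$ and $y-z$ are nonzero, the smallest faces containing their normalizations are disjoint, since otherwise a small multiple of a common vertex could be added to $z$. The separating functional gives the third equality. The theorem of Hansen and Lima completes the proof.
\end{proof}

For a Hanner polytope $H$, one has $\ip vb=\pm1$ for all vertices $v$ of $H$ and $b$ of $H^\circ$; this is immediate by induction. The next lemma shows that these signs determine $H$ in a stable way.

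\begin{lemma}\label{lem:rigid}
Let $H\subset\R^N$ be a Hanner polytope and $K\subset\R^n$ a symmetric convex body, with $N\ge n$. Let $v\mapsto x_v\in K$ and $b\mapsto y_b\in K^\circ$ be odd maps on the vertices of $H$ and $H^\circ$. If
$$\Sigma:=\frac14\sum_{v,b}|\ip{x_v}{y_b}-\ip vb|\le\frac1{10},$$
then $N=n$ and $\dBM(K,H)\le1+4\Sigma$.
\end{lemma}

\begin{proof}
Choose bases $(v_i)$ and $(b_j)$ of maximal absolute determinant among the vertices of $H$ and $H^\circ$. By Cramer's rule, all vertices have coordinates in $[-1,1]$ in these bases. Define linear maps by $Tv_i=x_{v_i}$ and $Sb_j=y_{b_j}$. Each of $\ip{Tv}{Sb}$, $\ip{x_v}{Sb}$ and $\ip{Tv}{y_b}$ is then within $\Sigma$ of $\ip vb$. The first estimate gives $\|S^*T-\Id\|_{H\to H}\le\Sigma$, so $N=n$ and $S,T$ are invertible. The other two give $(1-\Sigma)H\subset S^*K$ and $(1-\Sigma)H^\circ\subset T^*K^\circ$. Hence
$$(1-\Sigma)H\subset S^*K\subset\frac1{1-\Sigma}S^*TH\subset\frac{1+\Sigma}{1-\Sigma}H,$$
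and $(1+\Sigma)/(1-\Sigma)^2\le1+4\Sigma$.
\end{proof}

\section{Distance from a near minimizer to a Hanner polytope}\label{sec:global}

\begin{theorem}\label{thm:holder}
There are absolute constants $C,\alpha>0$ such that $\de(K)\le C^n\De(K)^\alpha$ for every symmetric convex body $K\subset\R^n$.
\end{theorem}

Fix $\eta>\De(K)$. Throughout this section, $\eps$ denotes a nonnegative quantity bounded by $C^n\eta^\alpha$, where the absolute constants $C,\alpha>0$ may change finitely many times. Our aim is to prove $\de(K)\le\eps$. Since $\de(K)\le n$, we may assume that $\eta\le C_0^{-n}$ with $C_0$ a large absolute constant. Each $\eps$ below is then smaller than any prescribed $c^n$.

\begin{lemma}\label{lem:finite}
There are symmetric sets $V\subset K$ and $B\subset K^\circ$, each with at most $3^n$ elements, with the following properties. Put $P=\conv V$ and $Q=B^\circ$, so that $P\subset K\subset Q$.
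\begin{enumerate}
\item[\rm(i)] $|\ip vb|\ge1-\eps$ for all $v\in V$ and $b\in B$.
\item[\rm(ii)] Distinct elements of $V$ are at distance more than $1$ in $\|\cdot\|_K$, and likewise for $B$ in $\|\cdot\|_{K^\circ}$.
\item[\rm(iii)] $Q\subset2nK$ and $P^\circ\subset2nK^\circ$.
\item[\rm(iv)] $|Q|\le(1+\eps)|P|$, $\ |P^\circ|\le(1+\eps)|Q^\circ|$, and $\De(P),\De(Q)\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\te^4=Cn\eta^{1/72}$, with $C$ from Proposition \ref{prop:normals}. Call $v\in K$ \emph{good} if $\int(1-|\ip vb|)\,d\mu_K(b)\le\te^2$. The good points have $\mu_{K^\circ}$-measure at least $1-\te^2$.

If $s,t\in[-1,1]$ and $|s-t|\le1$, then $|s-t|\le(1-|s|)+(1-|t|)$. By \eqref{eq:norming}, two good points at $K$-distance at most $1$ are therefore at distance at most $2n\te^2$. So being at distance at most $1$ is an equivalence relation on good points. By comparison of volumes it has at most $3^n$ classes. No class contains two opposite points, since good points have norm at least $1-\te^2$.

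Let $V$ be a symmetric set of representatives of the classes of measure at least $\te$. These classes carry all but $\te^2+3^n\te$ of the measure. Construct $B$ in the same way from $K^\circ$. Then (ii) holds. On the product of two retained classes, the function $1-|\ip vb|$ has mean at most $\te^2$ and oscillation at most $4n\te^2$. This gives (i).

For $x\in Q$, \eqref{eq:norming} yields $\|x\|_K\le n(1+\eps\|x\|_K)$. This and the dual estimate prove (iii). Consequently $h_Q\le1+\eps$ on the retained classes in $K^\circ$, and $h_Q\le2n$ on the rest of $K^\circ$. Minkowski's first inequality gives $|Q|\le(1+\eps)|K|$, and similarly $|P^\circ|\le(1+\eps)|K^\circ|$. Thus $|Q||P^\circ|\le(1+\eps)4^n/n!$, and (iv) follows from \eqref{eq:mahler} for $P$ and for $Q$.
\end{proof}

Let $N$ be the rank of the matrix $({\rm sign}\ip vb)_{v\in V,\,b\in B}$. Factor it as
$${\rm sign}\ip vb=\ip{\hat v}{\hat b},$$
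where the sets $\hat V=\{\hat v\}$ and $\hat B=\{\hat b\}$ both span $\R^N$. The maps $v\mapsto\hat v$ and $b\mapsto\hat b$ are odd, and they are injective by Lemma \ref{lem:finite}(i)--(iii).

\begin{proposition}\label{prop:rounding}
The sets $\hat V$ and $\hat B$ satisfy conditions {\rm(a)} and {\rm(b)} of Proposition \ref{prop:signs}.
\end{proposition}

\begin{proof}
Let $\hat w\ne0$ be a midpoint of two elements of $\hat V$. Let $\hat w'\ne0$ be either a midpoint of two elements of $\hat B$, or a vector $\hat b_1+\hat b_2-\hat b_3$ with values $\pm1$ on $\hat V$. In all cases $\ip{\hat w}{\hat b}$ and $\ip{\hat v}{\hat w'}$ lie in $\{0,\pm1\}$. Let $w,w'\in\R^n$ be the same combinations of elements of $V$ and $B$. Put
$$s=\frac1{100},\qquad\kappa=\frac{s^n}{8n\,9^n},\qquad\tau=\frac{\kappa}{8\cdot3^n}.$$

{\bf Step 1: choice of a point.} On $P\times Q^\circ$ consider $\gamma(x,\xi)=A_Q(x,\xi)-G_{P^\circ}(\xi,x)$. The measures involved live on $Q^\circ\subset K^\circ$ and $P\subset K$, so $\gamma\ge0$ by Lemma \ref{lem:gap}. By Lemma \ref{lem:finite}(iv) and Theorem \ref{thm:means}, applied to $Q$ and to $P^\circ$, the mean of $\gamma$ is at most $\eps$.

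We have $\|w\|_Q\le1+\eps$. The set $\frac{1-s}{1+\eps}w+sQ$ lies in $Q$, so it covers a proportion at least $s^n/2$ of $P$. The same holds for $w'$, with $P^\circ$ and $Q^\circ$ in place of $Q$ and $P$. Points $x$ and $\xi$ of these two sets satisfy
\begin{equation}\label{eq:test}
|\ip xb-\ip{\hat w}{\hat b}|\le3s\quad(b\in B),\qquad|\ip v\xi-\ip{\hat v}{\hat w'}|\le3s\quad(v\in V).
\end{equation}
If $v,v'\in V$ and $\hat v+\hat v'\ne2\hat w$, then $u=2w-v-v'$ has $\|u\|_Q\ge1$. For $\xi$ uniform in $Q^\circ$, the density of $\ip u\xi$ is then at most $n/2$, so $|\ip u\xi|\le\kappa$ with probability at most $n\kappa$. There are at most $9^n$ such pairs $v,v'$. The same argument applies to pairs in $B$ and $x$ uniform in $P$. By Markov's inequality we can thus choose $(x,\xi)\in P\times Q^\circ$ satisfying \eqref{eq:test}, with $\gamma(x,\xi)<\tau^3$ and
\begin{equation}\label{eq:generic}
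\begin{aligned}
|\ip{2w-v-v'}\xi|&>\kappa\quad\text{whenever }\hat v+\hat v'\ne2\hat w,\\
|\ip x{2w'-b-b'}|&>\kappa\quad\text{whenever }\hat b+\hat b'\ne2\hat w'.
\end{aligned}
\end{equation}

{\bf Step 2: a staircase.} Let $m$ on $B$ and $m'$ on $V$ be extremal for $A_Q(x,\xi)$ and $G_{P^\circ}(\xi,x)$. By \eqref{eq:test} and $\hat w'\neq0$, the total mass of $m$ lies in $[1-3s,1]$. Call an atom \emph{heavy} if its mass is at least $\tau$. For each measure, the other atoms have total mass at most $\kappa/8$. For heavy $b$ and heavy $v$ put
$$T(b)=\{\text{heavy }v':\ip{\hat v'}{\hat b}=1\},\qquad T(v)=\{\text{heavy }b':\ip{\hat v}{\hat b'}=1\}.$$
Suppose that heavy $v,v',b,b'$ had the signs $\ip{\hat v}{\hat b}=\ip{\hat v'}{\hat b'}=-1$ and $\ip{\hat v}{\hat b'}=\ip{\hat v'}{\hat b}=1$. Then $D(v,v'),D(v',v)\ge\tau$, and Lemma \ref{lem:gap} would give $\gamma\ge\tau^3$. Hence the sets $T(b)$ form a chain under inclusion, and so do the sets $T(v)$. Expanding $x=\int v\,dm'$ and $\xi=\int b\,dm$ in \eqref{eq:test}, we find
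\begin{equation}\label{eq:masses}
\Big|m'(T(b))-\frac{1+\ip{\hat w}{\hat b}}2\Big|\le4s,\qquad\Big|m(T(v))-\frac{1+\ip{\hat v}{\hat w'}}2\Big|\le4s.
\end{equation}

{\bf Step 3: rounding.} Since the $T(b)$ form a chain, \eqref{eq:masses} shows that the heavy atoms lying in every $T(b)$ with $\ip{\hat w}{\hat b}\ge0$ have mass at least $\frac12-4s$. Those lying in some $T(b)$ with $\ip{\hat w}{\hat b}=-1$ have mass at most $4s$. So there is a heavy $v^+$ such that, for all heavy $b$,
\begin{equation}\label{eq:vplus}
\ip{\hat v^+}{\hat b}=1\iff\ip{\hat w}{\hat b}\ge0.
\end{equation}
Comparing $1-4s$ with $\frac12+4s$ in the same way, we get a heavy $v^-$ such that, for heavy $b$, $\ip{\hat v^-}{\hat b}=1$ exactly when $\ip{\hat w}{\hat b}=1$. Thus $2\hat w-\hat v^+-\hat v^-$ vanishes at $\hat b$ for every heavy $b$, and
$$|\ip{2w-v^+-v^-}\xi|\le\eps+4\cdot\kappa/8<\kappa.$$
By \eqref{eq:generic}, $\hat v^++\hat v^-=2\hat w$. The same argument with the sets $T(v)$ gives heavy $b^\pm$ with $\hat b^++\hat b^-=2\hat w'$.

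If $\hat w'$ takes only the values $\pm1$ on $\hat V$, this forces $\hat w'=\hat b^+$, which proves (a). If $\ip{\hat w}{\hat b^+}=\ip{\hat w}{\hat b^-}=0$, then \eqref{eq:vplus} gives $\ip{\hat v^+}{\hat w'}=1$, which proves (b).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:holder}]
By Propositions \ref{prop:signs} and \ref{prop:rounding}, $H=\conv\hat V\subset\R^N$ is a Hanner polytope with polar $\conv\hat B$.

We check that $N\ge n$. Choose a basis $(\hat v_i)$ of maximal absolute determinant in $\hat V$, and let $E\subset\R^n$ be the span of the $v_i$. Every $\hat v$ equals $\sum a_i\hat v_i$ with $|a_i|\le1$. As $N\le3^n$, Lemma \ref{lem:finite}(i) gives $\|v-\sum a_iv_i\|_Q\le\eps$. Since $Q\subset4n^2P$, we get $P\subset E+\frac12P$, and so $E=\R^n$.

Now apply Lemma \ref{lem:rigid} to the maps $\hat v\mapsto v$ and $\hat b\mapsto b$, for which $\Sigma\le9^n\eps$. It gives $\de(K)\le C^n\eta^\alpha$. Finally let $\eta\downarrow\De(K)$.
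\end{proof}

\section{The volume product near a Hanner polytope}\label{sec:local}

\begin{theorem}\label{thm:local}
There is an absolute constant $c>0$ such that, for $n\ge2$, the condition $\de(K)\le cn^{-15}$ implies $\De(K)\ge\de(K)/(4n\,2^n)$.
\end{theorem}

Fix a Hanner polytope $H\subset\R^n$. Unlabeled norms are those of $H$ or of $H^\circ$, according to the variable. A vertex $b$ of $H^\circ$ determines a facet $F_b$ of $H$, with centroid $c_b$. Likewise a vertex $v$ of $H$ determines a facet of $H^\circ$, with centroid $c_v$.

Choose a flag $F^0\subset\dots\subset F^{n-1}$ of $H$ uniformly at random, and write $F^0=\{v\}$ and $F^{n-1}=F_b$. From now on, expectations involving $(v,b)$ refer to this law unless stated otherwise. Polarity reverses flags, so each statement below has a dual form.

\begin{lemma}\label{lem:flags}
\begin{enumerate}
\item[\rm(i)] The laws of $v$ and $b$ are $\nu=\mu_{H^\circ}$ and $\mu=\mu_H$. Each pair with $\ip vb=1$ has probability $2\nu(v)\mu(b)$, and this is at least $1/(n2^n)$.
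\item[\rm(ii)] $c_b=\E[v\,|\,b]$. A uniform point of $F_b$ can be written as $\la c_b+(1-\la)x'$, where $\la$ has law ${\rm Beta}(1,n-1)$, the point $x'\in F_b$ is independent of $\la$, and $\E g(x')\le\E[g(v)\,|\,b]$ for every convex $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two facts from \cite[Proposition 4 and Remark 3]{Ki}. First, the simplices spanned by $0$ and the centroids $c(F^0),\dots,c(F^{n-1})$ of a flag tile $H$ and have equal volumes. This identifies the laws of $b$ and $v$. Second, the flags of $H_1\oplus_1H_2$ are the shuffles of a flag of $H_1$ with a flag of $H_2$.

By the second fact and induction, $H$ has $2^nn!$ flags. For an $\ell_1$-sum we have $b=(b_1,b_2)$ with independent components. Given $v\in H_1$, the component $b_2$ keeps its law and stays independent of $b_1$. So, by induction, the law of $b$ given $v$ is $\mu$ conditioned on $\ip vb=1$, an event of probability $\frac12$. This is the product formula, and it passes to $\ell_\infty$-sums by duality. The chains between $v$ and $F_b$ correspond to the flags of an $(n-2)$-dimensional polytope, so there are at least $(n-1)!$ of them. This proves (i).

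By the first fact, the barycentric simplices of any face $F$ have equal volumes. Induction on the dimension then shows that $c(F)$ is the mean of the vertex of a uniform flag of $F$. A uniform point of $F_b$ is $\sum_k\la_kc(F^k)$, where the flag is uniform given $b$ and $(\la_k)$ is independent and uniform on the simplex. Take $\la=\la_{n-1}$ and apply Jensen's inequality.
\end{proof}

Lemma \ref{lem:flags} and \eqref{eq:norming} give
\begin{equation}\label{eq:cv}
n\,\E[v\otimes c_v]=\Id,\qquad\ip{v-v_1}{c_v}=\int|\ip{v-v_1}b|\,d\mu(b)\ge\frac2n\quad\text{for each vertex }v_1\ne v.
\end{equation}

\begin{lemma}\label{lem:maximizer}
Let $(1+\de)^{-1}H\subset K\subset(1+\de)H$ with $\de\le1$. Suppose that $\|\zeta\|\le2$ and $\ip{v-v_1}\zeta\ge g>0$ for all vertices $v_1\neq v$. Then every maximizer $x$ of $\ip\cdot\zeta$ on $K$ satisfies $\|x-v\|\le C\de/g$.
\end{lemma}

\begin{proof}
Write $x=(1+\de)((1-t)v+tv')$, with $v'$ in the convex hull of the other vertices. Then $\ip v\zeta/(1+\de)\le\ip x\zeta\le(1+\de)(\ip v\zeta-tg)$, so $t\le4\de/g$. Note also that $g\le4$.
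\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:local}]
By approximation, after decreasing $c$, we may assume that $K$ is strictly convex. Let $\de=\de(K)$, and choose $H$ with $H\subset K\subset(1+\de)H$.

\medskip
{\bf Step 1: position.} For $\|T-\Id\|\le1/(10n)$, let $x_v(T)$ be the maximizer of $\ip\cdot{(T^*)^{-1}c_v}$ on $K$. It depends continuously on $T$. By \eqref{eq:cv}, Lemma \ref{lem:maximizer} applies with $g=1/n$. So the map $T\mapsto n\,\E[x_v(T)\otimes c_v]$ takes values within $Cn^2\de\le1/(10n)$ of $\Id$. By Brouwer's theorem it has a fixed point $T$.

Replace $K$ by $T^{-1}K$. Then $(1+\de_1)^{-1}H\subset K\subset(1+\de_1)H$ with $\de_1=Cn^2\de$, and the maximizers $x_v\in K$ of $\ip\cdot{c_v}$ satisfy
\begin{equation}\label{eq:position}
n\,\E[x_v\otimes c_v]=\Id.
\end{equation}
Let $y_b\in K^\circ$ maximize $\ip{c_b}\cdot$, with $y_{-b}=-y_b$. Put
$$d=\E\big(1-\ip{x_v}{y_b}\big),\qquad e_v=\|x_v-v\|,\qquad e_b=\|y_b-b\|,\qquad\Lambda=\E e_v+\E e_b.$$
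By Lemma \ref{lem:maximizer}, $e_v,e_b\le Cn\de_1$. By Lemma \ref{lem:flags}(i), the quantity $\Sigma$ of Lemma \ref{lem:rigid} is at most $\frac12n2^nd$. Hence
\begin{equation}\label{eq:deltad}
\de\le4\Sigma\le2n\,2^nd,
\end{equation}
the first inequality being trivial if $\Sigma>1/10$. It remains to prove that $\De(K)\ge d/2$.

Let $r(v,b)=\ip{x_v}{y_b}-\ip vb$. By symmetry and the product formula, $d=\iint|r|\,d\nu\,d\mu$. From \eqref{eq:cv} and \eqref{eq:position} we get $y_b-b=n\int r(v,b)\,c_v\,d\nu(v)$, so $\E e_b\le nd$. By \eqref{eq:norming}, $e_v\le n\int(|r(v,b)|+2e_b)\,d\mu(b)$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda\le3n^2d.
\end{equation}

{\bf Step 2: centroids.} Let $\varphi=\|\cdot\|_K-1$ and $\psi=\|\cdot\|_{K^\circ}-1$. These functions are convex, with $\varphi(v)\le2e_v$ and $\psi(b)\le2e_b$. If $\ip vb=1$, then for all $x\in K$ and $y\in K^\circ$,
\begin{equation}\label{eq:identity}
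\ip vy+\ip xb-2=-(1-\ip xy)-\ip{x-v}{y-b}.
\end{equation}
We have $\varphi(c_b)=\E[\ip v{y_b}\,|\,b]-1$, and dually for $\psi(c_v)$. Thus \eqref{eq:identity} and \eqref{eq:Lambda} give
\begin{equation}\label{eq:centroids}
\E[\varphi(c_b)+\psi(c_v)]\le-d+Cn\de_1\Lambda\le-0.9\,d.
\end{equation}

{\bf Step 3: points near the vertices.} Let $s=1/(60n^4)$. For $\ip vb=1$, put $v_s=(1-s)v+sc_b$ and $b_s=(1-s)b+sc_v$. Let $y\in K^\circ$ maximize $\ip{v_s}\cdot$, and let $x\in K$ maximize $\ip\cdot{b_s}$. Lemma \ref{lem:maximizer} with $g=2s/n$ gives $\|y-b\|\le Cn\de_1/s$.

For $x$ we need a bound on average. Since $\ip x{b_s}\ge\ip{x_v}{b_s}\ge1-e_v$ and $\ip xb\le1+2e_b$, we have $1-\ip x{c_v}\le(e_v+2e_b)/s$. Let $b'$ be an independent sample from the law of $b$ given $v$. Then \eqref{eq:norming} and $\ip x{b'}\le1+2e_{b'}$ give
$$\|x-v\|\le n\,\E_{b'}|1-\ip x{b'}|\le n\big(1-\ip x{c_v}+4\,\E_{b'}e_{b'}\big).$$
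So $\E\|x-v\|\le Cn\Lambda/s$. Now $\varphi(v_s)\le(1-s)(\ip vy-1)+s\varphi(c_b)$, and dually for $\psi(b_s)$. By \eqref{eq:identity}, \eqref{eq:centroids} and \eqref{eq:Lambda},
\begin{equation}\label{eq:vertices}
\E[\varphi(v_s)+\psi(b_s)]\le\E\big[\|x-v\|\,\|y-b\|\big]\le Cn^4\de_1d/s^2.
\end{equation}

{\bf Step 4: volumes.} Let $X$ and $\Xi$ be distributed by the cone measures of $H$ and $H^\circ$. Write $X=\la c_b+(1-\la)x'$ as in Lemma \ref{lem:flags}(ii). The event $\la\ge s$ has probability $p=(1-s)^{n-1}\ge1-ns$. On this event $X=\la'c_b+(1-\la')(sc_b+(1-s)x')$, where $\la'$ again has law ${\rm Beta}(1,n-1)$. On the complementary event, the mean of $\varphi(X)$ is at most $\E\varphi(v)\le2\E e_v$. Hence
$$\E\varphi(X)\le p\Big(\frac1n\E\varphi(c_b)+\frac{n-1}n\E\varphi(v_s)\Big)+2ns\,\E e_v.$$
Adding the dual inequality and using \eqref{eq:Lambda}, \eqref{eq:centroids} and \eqref{eq:vertices}, we obtain
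$$n\big(\E\varphi(X)+\E\psi(\Xi)\big)\le\big(-0.9\,p+Cn^{15}\de+0.1\big)d\le-d/2,$$
provided that $c$ is small enough. By Jensen's inequality, $|K|/|H|=\E\|X\|_K^{-n}\ge\exp(-n\E\varphi(X))$, and similarly for $K^\circ$. So $1+\De(K)\ge e^{d/2}$. Together with \eqref{eq:deltad}, this proves the theorem.
\end{proof}

\begin{example}\label{ex:sharp}
Let $n\ge2$, $\mathbf1=(1,\dots,1)$, $p=(1+t)\mathbf1/n$, and $K_t=\conv(B_1^n\cup\{\pm p\})$. For small $t>0$, the body $K_t$ is $B_1^n$ with pyramids over two opposite facets, so $|K_t|=(1+2^{1-n}t)|B_1^n|$. Since $K_t^\circ\subset B_\infty^n$, we get $\De(K_t)\le2^{1-n}t$.

We claim that $\de=\de(K_t)$ equals $(1+o(1))t$ as $t\to0$. Clearly $\de\le t$. There are finitely many Hanner polytopes up to linear equivalence, so for small $t$ the nearest one is $B_1^n$. Thus $(1+\de)^{-1}B_1^n\subset UK_t\subset B_1^n$ for some linear map $U=U_t$. By compactness, after composing with a symmetry of $B_1^n$, we may assume that $U\to\Id$.

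Write the rescaled basis vector $e_i/(1+\de)$ as a convex combination of the points $\pm Ue_j$ and $\pm Up$. Comparing $i$-th coordinates shows that the weight of $Ue_i$ tends to $1$. As $\ip\cdot{\mathbf1}\le1$ on $B_1^n$, it follows that $\ip{Ue_i}{\mathbf1}\ge1-(1+o(1))\de$ for every $i$. Hence
$$1\ge\ip{Up}{\mathbf1}\ge(1+t)\big(1-(1+o(1))\de\big),$$
which proves the claim. Therefore $\De(K_t)\le(2^{1-n}+o(1))\,\de(K_t)$.
\end{example}

\begin{proof}[\bf Proof of Main theorem]
Let $c$ be the constant of Theorem \ref{thm:local}. By Theorem \ref{thm:holder}, there is an absolute constant $C_1\ge4$ such that $\De(K)\le C_1^{-n}$ implies $\de\le cn^{-15}$. So Theorem \ref{thm:local} gives (ii) for every $C\ge C_1$.

If $\De(K)\le C_1^{-n}$, then (ii) gives $\De(K)\ge8^{-n}\de$. Otherwise $\De(K)>C_1^{-n}\ge(2C_1)^{-n}\de$, because $\de\le n$. This proves (i) with $C=2C_1$. The last assertion follows from Example \ref{ex:sharp}.
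\end{proof}

\end{document}
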